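\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\hW}{\mathbf{hW}}
\newcommand{\MT}{\mathbf{MTSO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Fold maps, definite folds and the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadykov proved that the spectrum of cobordism groups of oriented fold maps of
codimension $-q$ splits off $\lfloor q/2\rfloor$ spectra of framed immersions,
and identified the remaining summand. We give a short proof of this theorem
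for all $q\ge 0$. We replace the quadratic part of a fold germ by a definite
one, and extend this operation over the regular germs by the Tietze theorem.
The proof requires no knowledge of the homotopy types of the singular strata
or of their neighborhoods.

A similar argument splits the spectrum $\hW$ of Madsen and Weiss.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge 0$. A smooth map $M^{n+q}\to N^n$ is a \emph{fold map} if near each
of its singular points it can be written in suitable coordinates as
\[
 (x_1,\dots,x_{n+q})\longmapsto
 (x_1,\dots,x_{n-1},\ \pm x_n^2\pm\dots\pm x_{n+q}^2).
\]
The \emph{index} of such a point is the smaller of the number of plus signs
and the number of minus signs. Folds of index $0$ are called \emph{definite}.

Cobordism groups of oriented fold maps are represented by a Thom spectrum
$\A_1$, which is built from regular germs and fold germs \cite{Sa0}. The folds
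of index $i$ give a subquotient $\B_i$ of $\A_1$, and the definite folds give
a subspectrum $\X$. For odd $q$, the regular germs and the folds of indices
$0$ and $(q+1)/2$ give a subspectrum $\Y$. The definitions are recalled in
Section~\ref{s:spectra}. Our purpose is to give a simple proof of the main
theorem of \cite{Sa}.

\begin{theorem}[Splitting Theorem, Sadykov]\label{main}
There are equivalences of spectra
\begin{align*}
 \A_1&\simeq \B_1\vee\dots\vee\B_{q/2}\vee\X     &&\text{for even $q$,}\\
 \A_1&\simeq \B_1\vee\dots\vee\B_{(q-1)/2}\vee\Y &&\text{for odd $q$.}
\end{align*}
\end{theorem}

As in \cite{Sa}, we deduce the splitting from a retraction. The difference is
in how the retraction is obtained. Sadykov identifies the strata of the space
of germs with classifying spaces of symmetry groups, by a theorem of Kazarian
and Sz\H{u}cs. He then glues their kernel bundles along tubular neighborhoods
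into a vector bundle of rank $q+1$, determines its stable class, and uses its
classifying map. We write the retraction down on the germs themselves. It
keeps the linear part of every germ and makes the unwanted folds definite.
Since regularity depends only on the linear part, \emph{any} continuous
extension of this operation to the regular germs will do. Besides this, the
proof uses only excision and one explicit homotopy. It is complete at the end
of Section~\ref{s:split}.

Related results are due to Ando and Kalm\'ar. Ando computed the homotopy type
of the space of regular and fold $2$-jets \cite{An1}, and used it to find a
direct summand of the cobordism group of fold maps \cite[Section~10]{An3};
this is described in \cite{Sa} as an independent version of the splitting
theorem. Kalm\'ar \cite{Ka} used Ando's h-principle to obtain complete
cobordism invariants of framed fold maps into $\R^n$. The idea closest to our
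extension step is that of Saeki \cite[Lemma~3.1]{Sae} and Ando
\cite[Lemma~3.1]{An2}, who add a coorientation of the folds to the
differential and obtain an epimorphism $TM\oplus\varepsilon\to f^*TN$. Here
the coorientation is put into the quadratic term instead, so that we never
leave the space of germs.

The last two sections are not needed for Theorem~\ref{main}. In
Section~\ref{s:meaning} we recover the known descriptions of $\X$ and $\B_i$.
In Section~\ref{s:MW} we prove the following companion result, which is stated
in \cite{Sa} for even $q$. Let
$G_i=\SO_{q+1}\cap(\mathrm{O}_i\times\mathrm{O}_{q+1-i})$.

\begin{theorem}\label{th:MW}
For every $q\ge 0$, the Madsen--Weiss spectrum splits as
\[
 \hW\simeq \X\vee\bigvee_{i=0}^{q}\Sigma^\infty S^1\wedge (BG_i)_+ .
\]
\end{theorem}

\section{Spectra of maps with prescribed folds}\label{s:spectra}

This section contains the definitions, which are those of
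\cite[Sections 2, 5 and 6]{Sa}. Throughout, $m=\lfloor q/2\rfloor$ and
$t\ge 2$.

\subsection{Singularity types}
Let $\BSO_t$ be the space of oriented $t$-planes $E\subset\R^\infty$, and let
$\xi_t$ be its tautological bundle. A \emph{germ} is a point $E\in\BSO_t$
together with a smooth map $f\colon(\R^{t+q},0)\to(E,0)$, with the $C^\infty$
topology. Its \emph{suspension} is the germ $\sigma f=f\times\id_\R$ with
target $E\oplus\R\in\BSO_{t+1}$.

Let $L$ and $Q$ be the linear and quadratic Taylor terms of $f$ at $0$. The
germ is \emph{regular} if $L$ is onto. By the Morse lemma with parameters, it
is a fold if and only if $L$ has corank one and, for a nonzero vector
$\nu\in E$ orthogonal to $\im L$, the \emph{Hessian}
\[
 x\longmapsto\langle Q(x),\nu\rangle,\qquad x\in K_f:=\ker L,
\]
is nondegenerate. The index $i$ of the fold is the smaller of the numbers of
positive and negative squares of the Hessian. Note that $\dim K_f=q+1$. Hence
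if $i\le m$ the two numbers differ, and there is exactly one unit normal
$\nu=\nu_f$ for which the positive squares are in the majority. We have
\begin{equation}\label{eq:stable}
 K_{\sigma f}=K_f\oplus 0,\qquad \nu_{\sigma f}=(\nu_f,0).
\end{equation}

The linear homotopy from $f$ to $L+Q$ preserves the target and the singularity
type, and commutes with $\sigma$. So none of the spectra below changes, up to
equivalence, if we assume that $f=L+Q$. We do so from now on.

\subsection{Thom spectra}
Let $A_t$ be the space of all regular and fold germs. It is the disjoint union
of the open set $A^\circ_t$ of regular germs and the closed set $Z_t$ of
folds. Let $Z_t^i$ be the set of folds of index $i$. On $Z_t$ the rank of $L$
is constant and the Hessian is nondegenerate. Therefore each $Z^i_t$ is open
and closed in $Z_t$, and $K_f$ and $\nu_f$ depend continuously on $f\in Z^i_t$.
Define open subsets of $A_t$ by
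\[
 U^i_t=A^\circ_t\cup Z^i_t,\qquad
 Y_t=A_t\setminus(Z^1_t\cup\dots\cup Z^m_t).
\]

For a subset $S_t\subset A_t$, let $TS_t$ be the Thom space of the pullback of
$\xi_t$. If $\sigma S_t\subset S_{t+1}$ for all $t$, then the spaces $TS_t$,
placed in degrees $t+q$, form a spectrum. Maps and homotopies of germs that
preserve the target and commute with $\sigma$ induce maps and homotopies of
these spectra. We write
\[
 \A_1,\ \A_0,\ \U_i,\ \X,\ \Y
 \quad\text{for the spectra of}\quad
 A_t,\ A^\circ_t,\ U^i_t,\ Z^0_t,\ Y_t
\]
respectively, and put $\B_i=\U_i/\A_0$. A quotient of spectra always means the
mapping cone of the inclusion. For odd $q$, the spectrum $\Y$ is the one in
Theorem~\ref{main}. We also use it for even $q$, where $\Y=\U_0$.

We need the Tietze theorem in the following form \cite[Theorem~12.2]{St}:
\emph{a section of a vector bundle over a normal Lindel\"of space, given on a
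closed subset, extends to the whole space.} It applies to $A_t$. Indeed, $A_t$
is a fiber bundle over $\BSO_t$ whose fiber is an open subset of a Euclidean
space, so it is regular and a countable union of compact sets. Note also that
$\sigma\colon A_t\to A_{t+1}$ is a closed embedding which preserves
singularity types.

\section{Retraction theorem}\label{s:retraction}

\begin{theorem}\label{th:retraction}
For every $q\ge0$, the inclusion $\Y\subset\A_1$ has a left homotopy inverse
$r\colon\A_1\to\Y$.
\end{theorem}

\begin{proof}
For $f=L+Q\in Z^i_t$, let $P_f$ be the orthogonal projection of $\R^{t+q}$
onto $K_f$, and define a quadratic map $R(f)\colon\R^{t+q}\to E$ by
\[
 R(f)(x)=\begin{cases}
   |P_fx|^2\,\nu_f & \text{if } 1\le i\le m,\\
   Q(x)            & \text{otherwise.}
 \end{cases}
\]
Then $R$ is a continuous section over $Z_t$ of the vector bundle on $A_t$
whose fiber at $f$ consists of the quadratic maps $\R^{t+q}\to E$. By
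\eqref{eq:stable} it satisfies
\begin{equation}\label{eq:R}
 R(\sigma f)(x,y)=(R(f)(x),0).
\end{equation}
Extend $R$ over $A_2$ by the Tietze theorem. Once $R$ has been extended over
$A_t$, formula \eqref{eq:R} prescribes it on $\sigma A_t$, in agreement with
its values on $\sigma A_t\cap Z_{t+1}=\sigma Z_t$. We then extend it from the
closed set $\sigma A_t\cup Z_{t+1}$ over $A_{t+1}$. In this way $R$ is defined
on every $A_t$, and \eqref{eq:R} always holds. Put
\[
 r(f)=L+R(f).
\]
If $f$ is regular, then so is $r(f)$. If $f$ is a fold of index $1,\dots,m$,
then $r(f)$ is a definite fold, with Hessian $|x|^2$. Every other fold is
fixed by $r$. Hence $r$ maps $A_t$ to $Y_t$.

For $f\in Y_t$, the path $(1-u)f+u\,r(f)$, $0\le u\le 1$, stays in $Y_t$: it
consists of regular germs if $f$ is regular, and it is constant if $f$ is a
fold. Both $r$ and this homotopy preserve the target and commute with
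$\sigma$. They therefore give a map $r\colon\A_1\to\Y$ and a homotopy from the
identity of $\Y$ to $r|\Y$.
\end{proof}

\section{The splitting theorem}\label{s:split}

It remains to identify $\A_1/\Y$ and, for even $q$, to compare $\Y=\U_0$ with
$\X$.

\begin{lemma}\label{l:excision}
The inclusions $(\U_i,\A_0)\subset(\A_1,\Y)$ induce an equivalence
$\B_1\vee\dots\vee\B_m\to\A_1/\Y$.
\end{lemma}

\begin{proof}
The open sets $Y_t,U^1_t,\dots,U^m_t$ cover $A_t$, and any two of them
intersect in $A^\circ_t$. By excision,
\[
 \bigoplus_{i=1}^m H_*(U^i_t,A^\circ_t)\longrightarrow H_*(A_t,Y_t)
\]
is an isomorphism. By the Thom isomorphism, the map in the statement is then a
homology equivalence on the $(t+q)$-th terms. These terms are simply connected
since $t\ge2$, so the Whitehead theorem applies.
\end{proof}

\begin{lemma}\label{l:definite}
The inclusion $\X\subset\U_0$ is an equivalence.
\end{lemma}

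\begin{proof}
Fix $t$. By the Tietze theorem, the field $\nu_f$ on $Z^0_t$ extends to a
continuous field $v=v(f)\in E$ on $A_t$. For $f\in U^0_t$ and $0\le u\le1$,
define a germ $f_u\colon\R^{t+q}\oplus\R\to E\oplus\R$ by
\[
 f_u(x,y)=\bigl(f(x)+uyv,\ \ (1-u)y-u(|x|^2+y^2)\bigr).
\]
Then $f_0=\sigma f$, and the linear part of $f_u$ is
$(x,y)\mapsto(Lx+uyv,\,(1-u)y)$. There are three cases.
\begin{itemize}
\item If $f$ is regular and $u<1$, the linear part is onto, so $f_u$ is
regular.
\item If $f$ is regular and $u=1$, the image of the linear part is
$E\oplus0$. The Hessian with respect to the normal $(0,-1)$ is a restriction
of $|x|^2+y^2$, so $f_1$ is a definite fold.
\item If $f\in Z^0_t$, then $v=\nu_f$. For every $u$ the linear part has
kernel $K_f\oplus0$, hence corank one, and the nonzero vector
$((1-u)\nu_f,-u)$ is normal to its image. The corresponding Hessian is
\[
 (1-u)\langle Q(x),\nu_f\rangle+u^2|x|^2,\qquad x\in K_f.
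\]
It is positive definite, so $f_u$ is a definite fold.
\end{itemize}
Thus $\sigma\colon(U^0_t,Z^0_t)\to(U^0_{t+1},Z^0_{t+1})$ is homotopic, as a
map of pairs, to a map with image in $Z^0_{t+1}$. The target $E\oplus\R$ does
not move during the homotopy, so the same holds for the structure map
\[
 (TU^0_t\wedge S^1,\ TZ^0_t\wedge S^1)\longrightarrow
 (TU^0_{t+1},\ TZ^0_{t+1}).
\]
Consequently all maps in the direct system $\pi_{k+t+q}(TU^0_t,TZ^0_t)$ are
zero. Its limit $\pi_k(\U_0,\X)$ therefore vanishes for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{th:retraction}, the long exact homotopy sequence of the pair
$(\A_1,\Y)$ breaks into short exact sequences split by $r_*$. So $r$ and the
quotient map define an equivalence
\[
 \A_1\longrightarrow \Y\times(\A_1/\Y)\simeq\Y\vee(\A_1/\Y).
\]
Lemma~\ref{l:excision} now gives $\A_1\simeq\Y\vee\B_1\vee\dots\vee\B_m$. For
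odd $q$ this is the assertion. For even $q$ we have $\Y=\U_0\simeq\X$ by
Lemma~\ref{l:definite}.
\end{proof}

\section{Geometric meaning of the summands}\label{s:meaning}

For completeness we derive the descriptions of $\X$ and $\B_i$ given in
\cite{Sa}, which relate them to diffeomorphism groups and to framed immersions
of codimension one.

Let $F^i_t$ be the manifold of flags $K^-\subset K\subset\R^{t+q}$, where
$\dim K^-=i$ and $K$ is an oriented $(q+1)$-plane. The union of the $F^i_t$ is
$BG_i$. The spectrum $\MT(q+1)$ of \cite{GMTW} has as its $(t+q)$-th term the
Thom space of the bundle $K^\perp$ over $F^0_t$.

\begin{proposition}\label{p:meaning}
We have $\X\simeq S^1\wedge\MT(q+1)$, and
$\B_i\simeq\Sigma^\infty S^1\wedge(BG_i)_+$ for $0\le i\le m$.
\end{proposition}

\begin{proof}
A germ $f\in Z^i_t$ with $i\le m$ determines an isomorphism
\[
 \varphi_f\colon\R\oplus K_f^\perp\to E,\qquad (a,x)\mapsto a\nu_f+Lx,
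\]
which is compatible with suspension. It orients $K_f^\perp$, and hence $K_f$.
Let $K^-\subset K_f$ be the sum of the negative eigenspaces of the Hessian
with respect to $\nu_f$. We obtain an $\SO_{t+q}$-equivariant map
$Z^i_t\to F^i_t$. Its base is homogeneous, so it is a fiber bundle. A point of
a fiber is given by $\varphi_f$ and $Q$. The space of possible $\varphi_f$
deforms by the Gram--Schmidt process to the contractible space of orthonormal
$t$-frames in $\R^\infty$, and $Q$ ranges over a convex set. So
$Z^i_t\to F^i_t$ is a weak equivalence. It is covered by
$\xi_t\cong\varepsilon\oplus K^\perp$, where $\varepsilon$ is the trivial line
bundle. The case $i=0$ gives the first claim.

For the second claim we use the normal directions to $Z^i_t$ described in
\cite[Section~4]{Sa}. Map the total space of the bundle $K$ over $Z^i_t$ to
$U^i_t$ by
\[
 e(f,k)=f+\langle k,\cdot\rangle\,\nu_f,\qquad k\in K_f.
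\]
This germ is regular when $k\ne0$. For each fixed $E$, the derivative of $e$
identifies $K$ with the normal bundle $\mathrm{Hom}(K,E/\im L)$ of the corank
one locus. So near the zero section $e$ is a tubular neighborhood. By
excision, $e\colon(K,K\setminus0)\to(U^i_t,A^\circ_t)$ is a homology
equivalence on each fiber over $\BSO_t$, and hence a homology equivalence.
Moreover $e$ preserves the target and commutes with suspension. As in
Lemma~\ref{l:excision}, it follows that $\B_i$ is equivalent to the Thom
spectrum of the bundles
$K\oplus\xi_t\cong\varepsilon\oplus\varepsilon^{t+q}$ over $Z^i_t$. This
spectrum is equivalent to $\Sigma^\infty S^1\wedge(BG_i)_+$.
\end{proof}

\section{The spectrum $\hW$ of Madsen and Weiss}\label{s:MW}

Let $W_n$ be the space of triples $(V,\ell,h)$, where $V\subset\R^{n+q+1}$ is
an oriented $(q+1)$-plane, $\ell$ is a linear form on $V$, and $h$ is a
quadratic form on $V$ which is nondegenerate if $\ell=0$. The $(n+q)$-th term
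of $\hW$ is the Thom space of $V^\perp$ over $W_n$; see \cite[Section~3]{MW}.

\begin{proof}[Proof of Theorem~\ref{th:MW}]
Let $W'_n\subset W_n$ be the open set where $\ell\neq0$ or $h$ is negative
definite, and let $\mathbf{W}'$ be its Thom spectrum. The segment from a point
$(V,\ell,h)$ of $W'_n$ to $(V,0,-|x|^2)$ lies in $W'_n$. Hence the map
\[
 \hW\longrightarrow S^1\wedge\MT(q+1)\simeq\X
\]
that forgets $\ell$ and $h$ restricts to an equivalence on $\mathbf{W}'$.
Therefore $\hW\simeq\X\vee(\hW/\mathbf{W}')$.

The complement of $W'_n$ is the closed submanifold where $\ell=0$ and $h$ has
at most $q$ negative squares. The coordinate $\ell\in V^*\cong V$ provides a
tubular neighborhood of it. Its part with exactly $i$ negative squares is
homotopy equivalent to $F^i_{n+1}$, by taking the sum of the negative
eigenspaces of $h$. Since $V\oplus V^\perp=\varepsilon^{n+q+1}$, excision
shows that $\hW/\mathbf{W}'$ is the wedge of the spectra
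$\Sigma^\infty S^1\wedge(BG_i)_+$ for $0\le i\le q$.
\end{proof}

\end{document}
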